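\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\PP}{\mathbb P^1}

\title[Chebyshev roots and maximal curves]{Chebyshev Roots in Equilibrium and Maximal Curves with Few Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borges and Reis on the M\"obius symmetries of the roots of a Chebyshev polynomial in odd characteristic, and of its application to maximal hyperelliptic curves with only two automorphisms. The proof rests on Stieltjes' equilibrium relation for the roots, written in a projectively invariant form. It needs no reduction to involutions, no comparison of coefficients, and no appeal to Lucas' theorem. We also extend the application to characteristic three.
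\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of an odd prime $p$. By the Hasse--Weil bound, a smooth, projective, geometrically irreducible curve $\mathcal X$ of genus $g$ over $\F_{q^2}$ satisfies
\[
\#\mathcal X(\F_{q^2})\le q^2+1+2gq,
\]
and $\mathcal X$ is said to be $\F_{q^2}$-maximal when equality holds; see \cite[Chapter~10]{HKT}. The classical examples, beginning with the Hermitian curve, are highly symmetric. Families of the opposite kind were found only recently. Borges and Reis \cite{BR} obtained maximal hyperelliptic curves of unbounded genus with just two automorphisms, and Bartoli, Borges, Timpanella and Zini \cite{BBTZ} obtained, by another method, maximal curves with trivial automorphism group.

The curves of \cite{BR} are built from the Dickson, or Chebyshev, polynomials $D_n\in\mathbb Z[X]$, which are characterized by
\begin{equation}\label{eq:dickson}
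D_n(t+t^{-1})=t^n+t^{-n};
\end{equation}
see \cite{LMT}. Let $Z_n\subset\Fbar$ be the zero set of $D_n$. The heart of the matter is the following theorem, which settled a question left open in \cite{TTplane}.

\begin{theorem}[{\cite[Theorem~1.1]{BR}}]\label{thm:stabilizer}
Suppose that $p>2$, $n>4$ and $p\nmid n$. If $Z_n$ is permuted by a M\"obius transformation other than $X\mapsto\pm X$, then one of the integers $2n-1$ and $4n-1$ is a power of $p$.
\end{theorem}

Its application to maximal curves reads as follows.

\begin{theorem}[{\cite[Theorem~1.2]{BR}}]\label{thm:curves}
Let $q$ be a power of a prime $p>3$. Suppose that $n>5$ is odd, that $n$ divides $(q+1)/2$, and that $2n-1$ and $4n-1$ are not powers of $p$. Then
\[
\mathcal X_n:\qquad y^2=(x+2)D_n(x)
\]
is an $\F_{q^2}$-maximal curve of genus $(n-1)/2$, and $\operatorname{Aut}_{\Fbar}(\mathcal X_n)$ is generated by the hyperelliptic involution.
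\end{theorem}

We know of two proofs of Theorem~\ref{thm:stabilizer}. Both begin by finding the affine symmetries of $Z_n$, producing a second involution, and passing to a two-parameter normal form. Borges and Reis then transform the differential equation of $D_n$, show that a polynomial of degree at most four vanishes, and solve the equations given by its coefficients. Tafazolian and Top \cite{TT} express this vanishing as an identity of logarithmic differentials, compare residues in three cases, and conclude with Lucas' theorem. For Theorem~\ref{thm:curves}, a second computation with another differential equation is carried out in \cite{BR}. The method of \cite{TT} is adapted to the set $Z_n\cup\{\infty\}$ in \cite{KT}.

In this paper, we deduce both theorems from two short lemmas and one proposition. We attach weights to the points of $Z_n\cup\{2,-2,\infty\}$ so that every root is in equilibrium, in a sense that does not depend on the coordinate. It follows that every symmetry of $Z_n$, or of $Z_n\cup\{-2\}$, preserves the weights. This replaces the preliminary group theory, the analysis of the normal form, and the second computation. The power of $p$ then comes from a single identity, which says that a nonzero element of $\Fbar$ has only one $(2n-1)$-th, or only one $(4n-1)$-th, root.

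Several ingredients come from earlier work. The equilibrium relation is due to Stieltjes \cite{Stieltjes}, and the projective invariance of equilibrium for masses of total zero goes back at least to B\^ocher \cite{Bocher}. The count of five zeros against degree four is common to \cite[Proposition~2.8]{BR} and \cite[Lemma~4.4]{TT}. The latter is the closest result to our Proposition~\ref{prop:weights}, and is equivalent to it for the maps considered there. The passage from $n$ to $2n$ in Section~\ref{sec:proof} is taken from \cite{BR}.

The proof of Theorem~\ref{thm:stabilizer} is contained in Sections~\ref{sec:aux}--\ref{sec:proof} and uses nothing about $D_n$ beyond Eq.~\eqref{eq:dickson}. Theorem~\ref{thm:curves} is proved in Section~\ref{sec:curves}. In Section~\ref{sec:three}, which is not needed for either theorem, we treat the characteristic excluded in \cite[Theorem~1.2]{BR}.

\begin{theorem}\label{thm:three}
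Theorem~\ref{thm:curves} also holds for $p=3$.
\end{theorem}

\section{Auxiliary results}\label{sec:aux}

From now on, $p$ is an odd prime, $n\ge2$ is prime to $p$, and $\PP=\Fbar\cup\{\infty\}$. We set
\[
T=\{2,-2,\infty\},\qquad \widetilde Z_n=Z_n\cup\{-2\}.
\]
By Eq.~\eqref{eq:dickson}, for $t\in\Fbar^*$ we have
\begin{equation}\label{eq:roots}
t+t^{-1}\in Z_n\iff t^{2n}=-1.
\end{equation}
The $2n$ roots of $t^{2n}+1$ are distinct and different from $\pm1$, so they form $n$ pairs $\{\xi,\xi^{-1}\}$. Hence $|Z_n|=n$, $Z_n\cap T=\emptyset$, and $Z_n=-Z_n$. Writing $y=t+t^{-1}$, we also see that
\begin{equation}\label{eq:double}
y\in Z_{2n}\iff y^2-2\in Z_n.
\end{equation}

\subsection{The equilibrium of the roots}

\begin{definition}
The \emph{weight} $w:\PP\to\F_p$ is given by
\[
w(\alpha)=4\quad(\alpha\in Z_n),\qquad w(\pm2)=1,\qquad w(\infty)=2-4n,
\]
and $w=0$ at all other points.
\end{definition}

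\begin{lemma}\label{lem:equilibrium}
If $\alpha\in Z_n$ and $h$ is a M\"obius transformation with $h(\alpha)=\infty$, then
\[
\sum_{z\in\PP\setminus\{\alpha\}}w(z)h(z)=0.
\]
\end{lemma}

\begin{proof}
We have $h(z)=A/(\alpha-z)+B$ for some constants $A,B$. The weights in the sum add up to $4(n-1)+2+(2-4n)=0$, so it suffices to prove Stieltjes' relation
\begin{equation}\label{eq:stieltjes}
\sum_{\beta\in Z_n\setminus\{\alpha\}}\frac4{\alpha-\beta}+\frac{2\alpha}{\alpha^2-4}=0.
\end{equation}
Write $\alpha=\zeta+\zeta^{-1}$, and put $c(\xi)=(\zeta+\xi)/(\zeta-\xi)$ for each root $\xi\ne\zeta$ of $t^{2n}+1$. The map $\xi\mapsto\zeta^2/\xi$ permutes these roots and changes the sign of $c$. Thus $\sum_\xi c(\xi)=0$. On the other hand,
\[
c(\zeta^{-1})=\frac{\alpha}{\zeta-\zeta^{-1}},\qquad
c(\xi)+c(\xi^{-1})=\frac{2(\zeta-\zeta^{-1})}{\alpha-(\xi+\xi^{-1})}\quad(\xi\ne\zeta^{\pm1}).
\]
Since $(\zeta-\zeta^{-1})^2=\alpha^2-4$, multiplying the sum by $2/(\zeta-\zeta^{-1})$ gives Eq.~\eqref{eq:stieltjes}.
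\end{proof}

\subsection{Symmetries fixing $2$ and $-2$}

The next lemma corresponds to \cite[Lemma~2.7]{BR} and \cite[Lemma~3.2]{TT}. As in \cite{BR}, we differentiate an identity between powers of linear forms. In the coordinate $t$, the conclusion can be read off at once.

\begin{lemma}\label{lem:frobenius}
If a M\"obius transformation $\varphi\ne\mathrm{id}$ fixes $2$ and $-2$ and permutes $Z_n$, then $2n-1$ is a power of $p$.
\end{lemma}

\begin{proof}
The hypothesis gives $\varphi(\infty)\notin T$, so $\varphi(\infty)=a=b+b^{-1}$ with $b\ne0,\pm1$. As $\varphi$ is determined by its values on $T$, we have $\varphi(X)=(aX+4)/(X+a)$, that is,
\[
\varphi(t+t^{-1})=\frac{bt+1}{t+b}+\frac{t+b}{bt+1}.
\]
Put $N=2n$. By Eq.~\eqref{eq:roots}, the map $t\mapsto(bt+1)/(t+b)$ permutes the $N$ roots of $t^N+1$. Hence, for some $\lambda\in\Fbar$,
\[
(bt+1)^N+(t+b)^N=\lambda(t^N+1).
\]
Applying the operator $F\mapsto bF-(bt+1)F'/N$, which annihilates the first term, we obtain
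\[
(b^2-1)(t+b)^{N-1}=\lambda(b-t^{N-1}).
\]
The left-hand side vanishes only at $t=-b$. Thus $b\neq0$ has exactly one $(N-1)$-th root in $\Fbar$, and so $N-1$ is a power of $p$.
\end{proof}

\section{A reduction to three points}\label{sec:reduction}

We now show that symmetries preserve the weight. One argument covers both $Z_n$ and $\widetilde Z_n$.

\begin{proposition}\label{prop:weights}
Let $\varphi$ be a M\"obius transformation. Suppose that $n>4$ and $\varphi$ permutes $Z_n$, or that $n>5$ and $\varphi$ permutes $\widetilde Z_n$. Then $w\circ\varphi=w$.
\end{proposition}

\begin{proof}
Set $\delta=w\circ\varphi-w$. If neither $z$ nor $\varphi(z)$ lies in $T$, then both or neither lie in $Z_n$, and $\delta(z)=0$. Hence $\delta$ is supported on $T\cup\varphi^{-1}(T)$, which contains at most five points besides $\infty$. Therefore, the rational function
\[
R(X)=\sum_{z\in\Fbar}\frac{\delta(z)}{X-z}
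\]
has a numerator of degree at most $4$.

Under either hypothesis, there are at least five $\alpha\in Z_n$ with $\varphi(\alpha)\in Z_n$. For each of them $\delta(\alpha)=0$ and, with $h(z)=1/(\alpha-z)$,
\[
R(\alpha)=\sum_{z\ne\alpha}\delta(z)h(z)
=\sum_{z\ne\varphi(\alpha)}w(z)\,h(\varphi^{-1}(z))-\sum_{z\ne\alpha}w(z)h(z),
\]
where the sums run over $\PP$. Since $h\circ\varphi^{-1}$ has its pole at $\varphi(\alpha)$, the last two sums vanish by Lemma~\ref{lem:equilibrium}. Thus $R$ has five zeros, so $R=0$, and $\delta$ vanishes on $\Fbar$. Finally, $\sum_{z\in\PP}\delta(z)=0$ because $\varphi$ is a bijection, and so $\delta(\infty)=0$ as well.
\end{proof}

\section{Proof of Theorem~\ref{thm:stabilizer}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:stabilizer}]
Let $\varphi(X)\ne\pm X$ permute $Z_n$. By Proposition~\ref{prop:weights}, $\varphi$ permutes the set of points of nonzero weight outside $Z_n$, which is either $\{2,-2\}$ or $T$. In particular, one of $\varphi(2),\varphi(-2)$ lies in $\{2,-2\}$. Replacing $\varphi$ by one of the four maps $\pm\varphi(\pm X)$, we may assume that $\varphi(2)=2$. Two possibilities remain.

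(i) The map $\varphi$ fixes $-2$. Then $2n-1$ is a power of $p$, by Lemma~\ref{lem:frobenius}.

(ii) The map $\varphi$ interchanges $-2$ and $\infty$. Then $\varphi(X)=16/(X+2)-2$, so
\begin{equation}\label{eq:lift}
\varphi(Y^2-2)=(4/Y)^2-2.
\end{equation}
By Eq.~\eqref{eq:double}, the map $Y\mapsto4/Y$ permutes $Z_{2n}$. It fixes $2$ and $-2$, so Lemma~\ref{lem:frobenius}, with $2n$ in place of $n$, shows that $4n-1$ is a power of $p$.
\end{proof}

The corresponding statement for $\widetilde Z_n$ requires no further computation.

\begin{corollary}\label{cor:extended}
Suppose that $p>3$, $n>5$, $p\nmid n$, and that $2n-1$ and $4n-1$ are not powers of $p$. If a M\"obius transformation $\varphi$ permutes $\widetilde Z_n$, then $\varphi=\mathrm{id}$.
\end{corollary}

\begin{proof}
Since $4\ne1$ in $\F_p$, the only point of weight $1$ in $\widetilde Z_n$ is $-2$. By Proposition~\ref{prop:weights}, $\varphi$ fixes $-2$, and hence permutes $Z_n$. Theorem~\ref{thm:stabilizer} gives $\varphi(X)=\pm X$, and $\varphi(-2)=-2$ rules out the minus sign.
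\end{proof}

\begin{remark}
The weight also yields the stabilizer $G$ of $Z_n$, for $n>4$, in the two exceptional cases. These groups were found in \cite[Propositions~5.2 and~5.3]{TT}, the first by means of the classification of finite subgroups of $\operatorname{PGL}_2(\Fbar)$.

Suppose that $r=2n-1$ is a power of $p$. If $\zeta^{2n}=-1$, then $(\zeta\pm1)^{2n}=(\zeta^r\pm1)(\zeta\pm1)=\pm(\zeta^r+\zeta)$. Hence the coordinate $u=(X-2)/(X+2)$, whose value at $\zeta+\zeta^{-1}$ is $(\zeta-1)^2/(\zeta+1)^2$, identifies $Z_n$ with $\{u^n=-1\}$. As $w(\infty)=0$, the group $G$ preserves $\{2,-2\}$. It therefore consists of the maps $u\mapsto\omega u^{\pm1}$ with $\omega^n=1$, and is dihedral of order $2n$.

Suppose that $4n-1$ is a power of $p$. Then $w(\infty)=1$, so $G$ embeds in the symmetric group of $T$. By the previous paragraph, $Z_{2n}$ is permuted by $u\mapsto-u$, that is, by $Y\mapsto4/Y$. By Eqs.~\eqref{eq:double} and~\eqref{eq:lift}, $G$ contains $16/(X+2)-2$. Since it also contains $-X$, we have $G\simeq S_3$.
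\end{remark}

\section{The maximal curves and their automorphisms}\label{sec:curves}

We use three standard facts. First, the Hermitian curve $V^{q+1}=U^{q+1}+1$ is $\F_{q^2}$-maximal \cite[Chapter~10]{HKT}. Second, if there is a nonconstant $\F_{q^2}$-morphism from an $\F_{q^2}$-maximal curve to a curve $\mathcal X$, then $\mathcal X$ is $\F_{q^2}$-maximal \cite[Proposition~6]{Lachaud}. Third, the hyperelliptic involution $\iota$ of a hyperelliptic curve $\mathcal X$ of genus at least $2$ is central, and $\operatorname{Aut}_{\Fbar}(\mathcal X)/\langle\iota\rangle$ embeds in the group of M\"obius transformations permuting the branch points \cite[Chapter~11]{HKT}.

The maximality of $\mathcal X_n$ is known from \cite{TTmaximal}; we include the usual covering argument for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
As $n$ divides $q+1$, it is prime to $p$. Thus $(x+2)D_n(x)$ is separable of even degree $n+1$, and $\mathcal X_n$ has genus $(n-1)/2\ge3$ and branch locus $\widetilde Z_n$. By Corollary~\ref{cor:extended}, $\operatorname{Aut}_{\Fbar}(\mathcal X_n)=\langle\iota\rangle$.

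On the Hermitian curve, consider the functions
\[
t=U^{(q+1)/(2n)},\qquad x=t+t^{-1},\qquad y=\frac{(t+1)V^{(q+1)/2}}{t^{(n+1)/2}}.
\]
They satisfy
\[
y^2=\frac{(t+1)^2}{t}\cdot\frac{t^{2n}+1}{t^n}=(x+2)D_n(x),
\]
and so define a nonconstant $\F_{q^2}$-morphism to $\mathcal X_n$. Hence $\mathcal X_n$ is $\F_{q^2}$-maximal.
\end{proof}

\section{Characteristic three}\label{sec:three}

When $p=3$, the point $-2$ has the same weight as the roots of $D_n$. We distinguish it from them by summing inverse squares.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The assumption $p>3$ was used only to show that a M\"obius transformation $\varphi$ permuting $\widetilde Z_n$ fixes $-2$. We prove this for $p=3$. Since $4\cdot7-1=3^3$, the hypotheses give $n\ge9$. Since $3\nmid n$, the number $k=(n^2-1)/3$ is an integer.

Applying $(t\,d/dt)^2$ to Eq.~\eqref{eq:dickson} gives $(X^2-4)D_n''+XD_n'=n^2D_n$ in $\mathbb Z[X]$. Differentiating and dividing by $3$, we obtain
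\begin{equation}\label{eq:third}
2(X^2-4)E+XD_n''=kD_n',\qquad\text{where } E=D_n'''/6\in\mathbb Z[X].
\end{equation}
Fix $\alpha\in Z_n$, and let $e_1,e_2$ be the first two elementary symmetric functions of the elements $1/(\alpha-\beta)$, with $\beta\in Z_n\setminus\{\alpha\}$. The expansion
\[
D_n(\alpha+X)=D_n'(\alpha)\,(X+e_1X^2+e_2X^3+\cdots)
\]
shows that $D_n''(\alpha)=2e_1D_n'(\alpha)$ and $E(\alpha)=e_2D_n'(\alpha)$. Thus Eq.~\eqref{eq:third} gives $2(\alpha^2-4)e_2+2\alpha e_1=k$, while Eq.~\eqref{eq:stieltjes} gives $\alpha=-2(\alpha^2-4)e_1$. As $4=1$ in $\F_3$, it follows that
\[
\sum_{\beta\in Z_n\setminus\{\alpha\}}\frac1{(\alpha-\beta)^2}=e_1^2-2e_2=-\frac{k}{\alpha^2-4}.
\]
Consequently,
\begin{equation}\label{eq:squares}
\sum_{z\ne\alpha}\frac{w(z)}{(\alpha-z)^2}=Q(\alpha),\qquad
Q=\frac1{(X-2)^2}+\frac1{(X+2)^2}-\frac{k}{X^2-4},
\end{equation}
where the term $z=\infty$ is zero.

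At least $n-1\ge8$ points $\alpha\in Z_n$ satisfy $\varphi(\alpha)\in Z_n$. For each of them, there is a constant $B$ such that
\[
\frac{\varphi'(\alpha)}{\varphi(\alpha)-\varphi(z)}=\frac1{\alpha-z}+B.
\]
Square this identity, multiply by $w(\varphi(z))=w(z)$, which holds by Proposition~\ref{prop:weights}, and sum over $z\in\PP\setminus\{\alpha\}$. The terms involving $B$ vanish by Lemma~\ref{lem:equilibrium} and the relation $\sum_{z\ne\alpha}w(z)=0$. Eq.~\eqref{eq:squares} then gives
\[
\varphi'(\alpha)^2Q(\varphi(\alpha))=Q(\alpha).
\]
In terms of the quadratic differential $\Omega=Q(X)(dX)^2$, this says that $\varphi^*\Omega-\Omega$ vanishes at eight or more points.

The poles of $\Omega$ lie in $T$ and have order at most $2$. Moreover, $\varphi(2)$ has weight $1$ and lies outside $\widetilde Z_n$, so $\varphi(2)\in T$ and $|T\cup\varphi^{-1}(T)|\le5$. Hence $\varphi^*\Omega-\Omega$ has at most ten poles, counted with multiplicity. If it were nonzero, its divisor would have degree $-4$, and it would have at most six zeros. Therefore, $\varphi^*\Omega=\Omega$. Since $-2$ is a pole of $\Omega$, so is $\varphi(-2)$, and we conclude that $\varphi(-2)\in T\cap\widetilde Z_n=\{-2\}$.
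\end{proof}

For instance, $17$ divides $(3^8+1)/2$, so $y^2=(x+2)D_{17}(x)$ is an $\F_{3^{16}}$-maximal curve of genus $8$ with exactly two automorphisms.

\begin{thebibliography}{99}

\bibitem{BBTZ}
D.~Bartoli, H.~Borges, M.~Timpanella and G.~Zini, \emph{Maximal curves with trivial automorphism group}, arXiv:2610.35788 (2026).

\bibitem{Bocher}
M.~B\^ocher, \emph{A problem in statics and its relation to certain algebraic invariants}, Proc. Amer. Acad. Arts Sci. \textbf{40} (1904), 469--484.

\bibitem{BR}
H.~Borges and L.~Reis, \emph{Maximal curves with few automorphisms}, arXiv:2610.37777 (2026).

\bibitem{HKT}
J.~W.~P.~Hirschfeld, G.~Korchm\'aros and F.~Torres, \emph{Algebraic Curves over a Finite Field}, Princeton University Press, 2008.

\bibitem{KT}
A.~Kazemifard and S.~Tafazolian, \emph{Automorphisms of Kummer and Artin--Schreier curves defined by Chebyshev polynomials}, arXiv:2611.10255 (2026).

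\bibitem{Lachaud}
G.~Lachaud, \emph{Sommes d'Eisenstein et nombre de points de certaines courbes alg\'ebriques sur les corps finis}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 729--732.

\bibitem{LMT}
R.~Lidl, G.~L.~Mullen and G.~Turnwald, \emph{Dickson Polynomials}, Longman, 1993.

\bibitem{Stieltjes}
T.~J.~Stieltjes, \emph{Sur les polyn\^omes de Jacobi}, C. R. Acad. Sci. Paris \textbf{100} (1885), 620--622.

\bibitem{TTmaximal}
S.~Tafazolian and J.~Top, \emph{On certain maximal hyperelliptic curves related to Chebyshev polynomials}, J. Number Theory \textbf{203} (2019), 276--293.

\bibitem{TTplane}
S.~Tafazolian and J.~Top, \emph{Automorphisms of plane curves defined from Chebyshev polynomials}, arXiv:2505.01216 (2025).

\bibitem{TT}
S.~Tafazolian and J.~Top, \emph{Projective symmetries of Chebyshev polynomials}, arXiv:2611.05096 (2026).

\end{thebibliography}

\end{document}
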